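\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Infinite cycles and the branching number]{Infinite cycles in the random stirring model on trees of branching number greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the random stirring model on a locally finite tree has infinite cycles for all sufficiently high values of its parameter if and only if the branching number of the tree exceeds one. No bound on the degrees is needed, and the threshold is bounded in terms of the branching number alone.
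\end{abstract}

\maketitle

\section{Introduction}

Long cycles in spatial random permutations correspond to low-temperature order in quantum systems. For the Heisenberg ferromagnet, T\'oth \cite{toth} expressed this correspondence through a weighted form of Harris' random stirring model \cite{harris}. In the model with parameter $T$, each edge of a graph transposes its endpoints at the times of a rate-one Poisson process, and we look at the permutation obtained at time $T$.

An infinite cycle requires an infinite cluster of edges that have rung. The converse can fail, since a transposition may split a cycle as well as merge two. We show that, on a tree and for high $T$, percolation is nevertheless the only obstruction.

\subsection{Main results}
Let $G$ be an infinite locally finite tree with root $\phi$, and let $|v|$ be the distance from $\phi$ to $v$. The branching number $\br(G)$ is the supremum of those $\lambda\ge1$ for which $\inf_\Pi\sum_{v\in\Pi}\lambda^{-|v|}>0$, where $\Pi$ ranges over the vertex sets that separate $\phi$ from infinity. Lyons \cite{lyons} proved that the critical value for bond percolation on $G$ is $1/\br(G)$.

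\begin{theorem}\label{thmone}
Let $G$ be an infinite locally finite tree. If $\br(G)>1$, there is $T_0<\infty$ such that, for every $T\ge T_0$, the random stirring model with parameter $T$ has infinite cycles almost surely. If $\br(G)=1$, then for every $T$ it almost surely has none.
\end{theorem}

The threshold can be bounded without any further information about the tree.

\begin{theorem}\label{thmtwo}
For each $\varepsilon>0$ there is a constant $C_\varepsilon$, independent of $G$, such that Theorem~\ref{thmone} holds with
$T_0=C_\varepsilon\big(1+(\log\br(G))^{-2-\varepsilon}\big)$.
\end{theorem}

\subsection{Literature on the random stirring model}
Angel \cite{angel} found infinite cycles on regular trees of degree at least five, for $T$ in an interval. Hammond \cite{hammond} found them for all high $T$ on trees of bounded degree in which every vertex has at least two offspring. Theorem~\ref{thmone} removes the first of Hammond's hypotheses and replaces the second by a necessary one. The transition on regular trees is analysed in \cite{hammondtwo,hh,bu,belr}. Galton--Watson trees of high or infinite mean are treated in \cite{bel,klmtwo}. Klippel, Lees and M\"onch \cite{klm} compare the thresholds for cycles and for percolation on trees.

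On $\mathbb Z^d$, infinite cycles at high $T$ were obtained by Elboim and Sly \cite{es} for $d\ge5$, and by Klippel \cite{klippel} for $d\ge3$. Klippel's proof builds on the treatment of the ferromagnet in \cite{openai}. We take two tools from these papers, a negative correlation inequality and a determinant identity. They appear, with short proofs, as Lemmas~\ref{lemnc} and~\ref{lemdet}. The idea of stopping trajectories at auxiliary ``pins'', and of proving an estimate for fewer pins from the estimate for more, also comes from there.

On $\mathbb Z^d$ finite cycles are rare everywhere. Our difficulty is that a general tree may carry, at every vertex, a finite bush of arbitrary shape and of depth far exceeding $T$, most of which is out of reach of any such estimate.

\subsection{The cyclic-time random walk}
We use the terminology of \cite{angel,hammond}. Let $\TT=\mathbb R/T\mathbb Z$ be the circle of \emph{heights}. A \emph{point} is an element of $V(G)\times\TT$, and $\{v\}\times\TT$ is the \emph{pole} at $v$. The \emph{bars} form a Poisson process of intensity one on $E(G)\times\TT$. The \emph{meander} from a point climbs its pole at unit speed and crosses each bar that it meets. Its projection to $G$ is the cyclic-time random walk. The \emph{orbit} of a point is its trajectory in both directions of time, and an orbit is \emph{infinite} if it visits infinitely many poles.

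The stirring permutation sends $v$ to the position at time $T$ of the walk from $(v,0)$. It has an infinite cycle exactly when some orbit is infinite. If the degrees grow so fast that the walk can explode, we follow \cite{klmtwo} and take the existence of an infinite orbit as the definition.

\begin{proposition}\label{propone}
If $\br(G)>1$ and $T\ge C_\varepsilon\big(1+(\log\br(G))^{-2-\varepsilon}\big)$, then the orbit of $(\phi,0)$ is infinite with positive probability.
\end{proposition}

\subsection{The location of the transition}
By Theorem~\ref{thmone}, a tree with infinite cycles at some $T$ has them at all high $T$. We do not prove that the transition is unique, nor that the exponent in Theorem~\ref{thmtwo} is optimal. Cycles on $\mathbb Z$ have mean length of order $T$, according to work of Kozma and Sidoravicius reported in \cite{gp}. This suggests that the best exponent is $1$ rather than $2$.

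\section{Proofs}

Until Subsection~\ref{secend}, $G$ is a \emph{finite} tree with vertex set $V$. We fix $\alpha\in(0,1/200]$ and take $T$ sufficiently high in terms of $\alpha$. Constants $c,C$ are absolute, $\Lambda=\log T$, and $X\lesssim Y$ means $X\le\Lambda^CY$. We write $p_t(u,v)$ for the kernel of the random walk that crosses each edge at rate one.

\subsection{Preliminaries}
Given $k:V\to[0,\infty)$, place \emph{pins} on the pole at each $v$ according to an independent Poisson process of intensity $k(v)$. Let $A$ and $B$ be finite sets of points of equal size, possibly overlapping. Stop the meander from each point of $A$ at the first positive time at which it meets $A\cup B$ or a pin. We write $A\to B$ if all these meanders stop in $B$. They then stop at distinct points.

Set $g(a,q)=\PR(a\to q)$. The \emph{lag} from $a$ to $q$ is the height of $q$ minus that of $a$, taken in $(0,T]$. We write $g(u,v;t)$ for $g(a,q)$ when $a$ and $q$ lie on the poles at $u$ and $v$ and the lag is $t$. This function decreases in $k$ and, by time reversal, is symmetric in $u$ and $v$. Put $R(u,v)=\int_0^Tg(u,v;t)\dd t$. Decomposing according to the first pin that is met,
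\begin{equation}\label{eqkac}
\sum_vk(v)R(u,v)=1-g(u,u;T)\le1 .
\end{equation}

The first lemma is a weighted form of \cite[Lemma 2.1]{klippel}.

\begin{lemma}\label{lemnc}
If $|A|=|B|=n$, then $\PR(A\to B)\le e^n\operatorname{per}\big(g(a,q)\big)_{a\in A,q\in B}$, where $\operatorname{per}$ is the permanent.
\end{lemma}
\begin{proof}
By approximation, we may allow bars and pins only at finitely many distinct heights. We then have a finite network of directed strands and independent switches. Each switch pairs two incoming strands with two outgoing ones in one of two ways, and a possible pin is a switch that may divert a path to a dead end. Before each $q\in B$ insert one more such switch, which lets the path through with probability $w_q>0$. Let $\Omega_i$ be the event that the $i$-th path ends in $B$, and let $\Omega=\bigcap_i\Omega_i$. We claim that $\PR(\Omega)\le\prod_i\PR(\Omega_i)$.

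Under $\PR(\cdot\mid\Omega)$, reveal the switches along the first path, then those along the second, and so on. Charge each newly revealed switch the relative entropy of its conditional law with respect to its original law. If $J_i$ is the mean charge incurred along path $i$, the chain rule gives $\sum_iJ_i=-\log\PR(\Omega)$. Let $J_i'$ be the mean charge when path $i$ alone is revealed. This is the relative entropy of the law of that path, so $J_i'\ge-\log\PR(\Omega_i)$.

Condition on an initial portion of path $i$ that has just arrived at a switch new to it. If that switch lies on an earlier path, flipping it exchanges the tails of the two paths. This preserves $\Omega$, the initial portion, and the fact that the switch lies on an earlier path. On this event, therefore, the switch has its original law. Off this event, conditioning further on the earlier paths gives the law that appears in $J_i$. Convexity of relative entropy yields $J_i'\le J_i$, and the claim follows.

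Thus $\PR(A\to B)\prod_qw_q\le\prod_a\sum_qg(a,q)w_q$, and by homogeneity this holds for all positive $w$. The van der Waerden inequality in the form given by Gurvits \cite{gurvits} states that, for a non-negative $n\times n$ matrix $M$,
\[
\inf_{w>0}\ \prod_i\Big(\sum_jM_{ij}w_j\Big)\Big/\prod_jw_j\ \le\ \frac{n^n}{n!}\operatorname{per}M .
\]
Since $n^n/n!\le e^n$, the lemma follows.
\end{proof}

Fix a point $q$. A \emph{defect} is a point whose orbit contains neither $q$ nor a pin. Let $f(a)$ be the conditional probability of $a\to q$ given the pins and the orbits of the defects. For adjacent $v,v'$, put $\nabla f(v,v',s)=f(v',s)-f(v,s)$ if neither point is a defect, and $\nabla f(v,v',s)=0$ otherwise. The next lemma is a variant of \cite[Lemma 2.3]{klippel}.

\begin{lemma}\label{lemdet}
The function $f$ vanishes on defects. Elsewhere it solves $-\partial_sf(v,s)=\sum_{v'\sim v}\nabla f(v,v',s)$, with the following exceptions. Its left limit is $0$ at a pin and $1$ at $q$. When a bar exchanges a defect with a non-defect, the value of $f$ travels with the latter. Moreover,
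\begin{equation}\label{eqenergy}
\sum_{vv'\in E(G)}\int_\TT\nabla f(v,v',s)^2\dd s\le\tfrac12 .
\end{equation}
\end{lemma}
\begin{proof}
Given the pins and defects, the bars joining two non-defects form a Poisson process, conditioned to create no further orbit that avoids $q$ and the pins. Discretize these bars into independent switches. Let $\Pi$ be the successor matrix on non-defect strands, and let $S$ be the set of those strands that carry neither a pin nor $q$. Then $\det(I-\Pi_{SS})$ is the indicator of the conditioning event. Replacing column $a$ by $\Pi_{Sq}$ gives the indicator that this event occurs and $a\to q$. Indeed, this is Cramer's rule if $S$ contains no cycle, and otherwise the rows of a cycle sum to zero.

Flipping a switch changes $\Pi$ by a matrix of rank one. Both determinants are therefore affine in each switch, and their means are found by replacing $\Pi$ with $\E\Pi$. By Cramer's rule again, $f(a)$ is the probability that the Markov chain with kernel $\E\Pi$ reaches $q$ before a pin. Letting the mesh vanish gives the stated description.

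Between exceptional heights, $\sum_vf(v,s)^2$ has derivative $2\sum_{vv'}(\nabla f)^2$. Its only downward jump is at $q$, and has size at most one. Integrating around the circle gives \eqref{eqenergy}.
\end{proof}

\subsection{A perturbed heat equation}
\begin{lemma}\label{lemheat}
Let $|B|=|A|+1$ and $\Phi(a)=\PR(A\cup\{a\}\to B)$. Away from the heights of $A\cup B$,
\begin{equation}\label{eqheat}
-\partial_s\Phi(v,s)=\sum_{v'\sim v}\big(\Phi(v',s)-\Phi(v,s)+\kappa(v,v',s)\big)-k(v)\Phi(v,s),
\end{equation}
with $\kappa$ antisymmetric in $v,v'$. Write $a=(v,s)$, $a'=(v',s)$ and $\Psi(b)=\PR(A\cup\{a,a'\}\to B\cup\{b\})$. Then $|\kappa|\le2\max\{\Psi(a),\Psi(a')\}$. If $A=\emptyset$, then $\kappa=\Psi(a')-\Psi(a)$.
\end{lemma}
\begin{proof}
Insert a bar between $a$ and $a'$. Let $\Phi^-$ and $\Phi^+$ be the resulting values of $\Phi$ just below and just above $a$. The events defining $\Phi(v,s)$ and $\Phi(v,s+\dd s)$ agree unless a bar or a pin lies in between. Hence \eqref{eqheat} holds with $\kappa=\Phi^--\Phi^+-\Phi(a')+\Phi(a)$, which is antisymmetric.

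Now stop meanders at both $a$ and $a'$. Let $F$ be the event that those from $A\cup\{a\}$ end in $B$, and define $F'$ likewise. According to whether the second point is used,
\[
\Phi(a)-\PR(F),\ \Phi^--\PR(F')\in[0,\Psi(a')],\qquad
\Phi(a')-\PR(F'),\ \Phi^+-\PR(F)\in[0,\Psi(a)] .
\]
If $A=\emptyset$ and $B=\{q\}$, the first two differences are the probabilities of the two pairings in $\{a,a'\}\to\{q,a'\}$, so they sum to $\Psi(a')$. Similarly, the last two sum to $\Psi(a)$.
\end{proof}

We use \eqref{eqheat} in two integrated forms. For $x\in W\subseteq V$, let $\hat p_s$ be the law of the walk from $x$, killed at rate $k$ and on leaving $W$. Differentiating $\sum_v\hat p_s(v)\Phi(v,s)$, we find that, if $(0,s_1)$ contains no height of $A\cup B$,
\begin{equation}\label{eqduh}
\begin{split}
\Phi(x,0+)={}&\sum_v\hat p_{s_1}(v)\Phi(v,s_1-)+\int_0^{s_1}\sum_{v\in W,\,u\notin W,\,u\sim v}\hat p_s(v)\Phi(u,s)\dd s\\
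&+\int_0^{s_1}\sum_{vv'\in E(G)}\big(\hat p_s(v)-\hat p_s(v')\big)\kappa(v,v',s)\dd s .
\end{split}
\end{equation}
We call these the \emph{interior}, \emph{exit} and \emph{error} terms.

Next let $\Phi=g(\cdot,q)$, with $q$ on the pole at $y$. For an edge $vv'$, let $V_v$ be the side of the edge that contains $v$. Integrating \eqref{eqheat} over $V_v\times\TT$ gives
\begin{equation}\label{eqflux}
R(v',y)-R(v,y)+\int_\TT\kappa(v,v',s)\dd s=\sum_{w\in V_v}k(w)R(w,y)-\one_{y\in V_v}\big(1-g(y,y;T)\big).
\end{equation}
By \eqref{eqkac}, the right-hand side lies in $[-1,1]$.

\subsection{The return estimate}
Set
\begin{gather*}
h=T^{-1/2-\alpha},\quad \gamma=T^{-1/2+2\alpha},\quad D=\lfloor T^{1/2-4\alpha}\rfloor,\quad \bar g(t)=\min\{1,\gamma T/t\},\\
\ell=\lfloor T^{1/10}\rfloor,\quad K=\Lambda^{600},\quad \Delta=K^{100},\quad L=\lceil\Delta^{50}\rceil,\quad\theta=e^{-L^2}.
\end{gather*}

\begin{definition}
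A vertex is \emph{huge} if its degree is at least $T^{30}$. Let $H(x,v)$ be the probability that the random walk from $x$ hits $v$ before an independent exponential time of mean $T$. Let $W(x)$ be the component of $x$ in the set of non-huge $v$ with $H(x,v)\ge\theta$, and let $\partial W(x)$ be its outer vertex boundary. For huge $x$, put $W(x)=\emptyset$ and $\partial W(x)=\{x\}$.

A vertex $x$ is an \emph{anchor} if $k(x)\ge h$. The \emph{zone} $Z$ consists of the vertices within distance $D$ of $W(x)\cup\partial W(x)$ for some anchor $x$.
\end{definition}

\begin{proposition}\label{propreturn}
For every finite tree, every $k$ and all $u,v\in Z$,
\begin{align}
g(u,v;t)&\le\gamma T/t &&(0<t\le T),\label{eqA}\\
g(u,v;t)&\le Kp_t(u,v)+T^{-1/100}&&(0<t\le T^{1/10}).\label{eqB}
\end{align}
\end{proposition}

We argue by induction on $|V|$ and, for a given tree, by continuity. For $m\in[0,1]$, let $\mathcal H(m)$ be the following statement: for every $k$, the bounds \eqref{eqA} and \eqref{eqB} hold on the zone of $k$ when the pins have intensity $k+m$. \emph{Until the end of Subsection~\ref{secremove}, we assume $\mathcal H(m)$, and we assume the proposition for smaller trees.} All kernels refer to the intensity $k+m$, while anchors and the zone refer to $k$. We will show that both bounds then hold with their right-hand sides halved.

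Here is the strategy. When $x$ and $y$ are anchors, \eqref{eqkac} bounds the average of $g(x,y;t)$ over $t$, and we must exclude a peak at a particular lag. We apply \eqref{eqduh} in $W(x)$. A walk that stays in $W(x)$ for a long time averages over lags by itself. A walk that leaves either reaches a huge vertex, which randomizes the height, or is spread over so many branches that \eqref{eqenergy} forces $f$ to be flat in nearly all of them. Finally we pass from anchors to the whole zone by adding pins and removing them again.

\subsection{Controlling the error term}
The \emph{ball} of an edge is the set of vertices within distance $\ell$ of one of its endpoints. The edge is \emph{thin} if its ball has at most $\ell^{3/2}$ vertices. Give it weight $\delta_e=T^{-1/40}$ if it is thin, and $\delta_e=1$ otherwise.

\begin{lemma}\label{lemkappa}
Let $\Phi=g(\cdot,q)$, with the pole of $q$ in $Z$. Let $e=vv'$ have both endpoints in $Z$, and let $t$ be the lag from height $s$ to $q$. Then $|\kappa(v,v',s)|\le C\gamma\bar g(t)$. If also the ball of $e$ lies in $Z$ and $t\le T-\ell^2$, then $|\kappa(v,v',s)|\lesssim\delta_e\gamma\bar g(t)$.
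\end{lemma}
\begin{proof}
Let $a,a',\Psi$ be as in Lemma~\ref{lemheat}. The first bound follows from Lemma~\ref{lemnc} and \eqref{eqA}. For the second, we may suppose that $e$ is thin. Put $\tau=\ell^2/\Lambda^2$, and consider points $b,b'$ over the ball, of equal height in $[s-\tau,s)$. By Lemma~\ref{lemnc} and \eqref{eqA},
\[
\Psi(b)\le C\gamma\bar g(t),\qquad \PR\big(\{a,a',b\}\to\{q,b,b'\}\big)\le C\gamma^2\bar g(t).
\]
After time reversal, $\Psi(b)$ is the probability of $\{q,b\}\to\{a,a'\}$. It therefore solves \eqref{eqheat} with a perturbation of size at most $C\gamma^2\bar g(t)$.

Apply \eqref{eqduh} to this function for time $\tau$, once from $v$ and once from $v'$, with $W$ the set of vertices within distance $\ell-1$ of $e$. Degrees in $W$ are at most $\ell^{3/2}$, so each error term is at most $C\tau\ell^{3/2}\gamma^2\bar g(t)\le T^{-1/10}\gamma\bar g(t)$. The projection of the walk onto a geodesic is a slowed-down simple random walk, so each exit term is at most $\ell^{3/2}e^{-c\Lambda^2}$.

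Let $-\mathcal L$ be the generator of the killed walk, and let $\hat p,\hat p'$ be its laws from $v,v'$. Since $(\psi(v)-\psi(v'))^2\le\langle\psi,\mathcal L\psi\rangle$ for all $\psi$, we have $\|\hat p_\tau-\hat p'_\tau\|_2\le\|\mathcal L^{1/2}e^{-\tau\mathcal L}\|\le\tau^{-1/2}$. Hence $\|\hat p_\tau-\hat p'_\tau\|_1\le\ell^{3/4}\tau^{-1/2}\lesssim T^{-1/40}$. This bounds the difference of the interior terms, and $\kappa=\Psi(a')-\Psi(a)$.
\end{proof}

\begin{lemma}\label{lemgeom}
Let $x$ be non-huge, and take $W=W(x)$.
\begin{enumerate}
\item A geodesic from $x$ to a vertex of $W\cup\partial W(x)$ has length $\lesssim T^{1/2}$ and total weight $\lesssim T^{1/2-1/40}$.
\item We have $\sum_v\sup_{s\le T}\hat p_s(v)\lesssim1$ and
\[
\int_0^T\sum_{e=vv'}\delta_e\,|\hat p_s(v)-\hat p_s(v')|\dd s\lesssim T^{1/2-1/40}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal M$ be $1/T$ plus the non-negative graph Laplacian. For $v\in W$,
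\begin{equation}\label{eqgreen}
\mathcal M^{-1}(x,v)=H(x,v)\mathcal M^{-1}(v,v)\ge\theta T^{-31}.
\end{equation}
The rows of $\mathcal M^{-1}$ sum to $T$, so $\log|W|\lesssim1$.

(1) We use the Combes--Thomas argument \cite{ct}. Fix a geodesic from $x$ to $v\in W$. If $w$ is an endpoint of an edge that is not thin, and $\psi:V\to\mathbb R$, then
\[
\psi(w)^2\le2\ell^{-3/2}\sum\psi^2+C\ell\sum(\nabla\psi)^2,
\]
where the sums run over the vertices and the edges of the ball of that edge. Each vertex lies in at most $C\ell$ balls of edges of the geodesic. So the sum of $\psi(w)^2$ over the endpoints of the non-thin edges of the geodesic is at most $CT\ell^{-1/2}\langle\psi,\mathcal M\psi\rangle$.

Let $\chi$ increase along the geodesic by $cT^{-1/2}$ across each thin edge and by $c\ell^{1/4}T^{-1/2}$ across each other edge. Let it be constant across edges off the geodesic. For small $c$,
\[
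\langle\psi,e^{\chi}\mathcal Me^{-\chi}\psi\rangle=\langle\psi,\mathcal M\psi\rangle-2\sum_{ww'}(\cosh\nabla\chi-1)\psi(w)\psi(w')\ge\frac{\|\psi\|_2^2}{2T}.
\]
Thus $\mathcal M^{-1}(x,v)\le2Te^{\chi(x)-\chi(v)}$. By \eqref{eqgreen}, $\chi(v)-\chi(x)\lesssim1$. So there are $\lesssim T^{1/2}$ edges, of which $\lesssim T^{1/2}\ell^{-1/4}$ are not thin.

(2) By Stein's theorem \cite[Theorem 1.4.2]{davies}, a symmetric sub-Markov semigroup extends to an analytic family of contractions on $\ell^r$, $1<r\le2$, in the sector $|\arg z|<\pi(1-1/r)$. Take $1-1/r=1/\log(|W|+8)$. The inequalities of Cauchy and H\"older give $\|\partial_s\hat p_s\|_1\lesssim1/s$. Also, $\|\partial_s\hat p_s\|_1$ is at most $2T^{30}$ plus the rate of killing. Hence $\int_0^T\|\partial_s\hat p_s\|_1\dd s\lesssim1$, which proves the first bound.

If $v'$ is the endpoint of $vv'$ farther from $x$, then $\hat p_s(v)-\hat p_s(v')$ is the rate of change of the mass that is present in, or has been lost in, the subtree at $v'$. The weighted sum over edges is therefore at most the greatest weight of a geodesic from $x$, multiplied by the sum of $\|\partial_s\hat p_s\|_1$ and the rate of loss of mass. Now use (1).
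\end{proof}

\subsection{Huge vertices}
\begin{lemma}\label{lemhuge}
Let $y$ be an anchor. Let $z$ be a huge vertex that lies in $Z$ together with its neighbours. Then
\[
g(z,y;t)\le\one_{z=y}\,e^{-t\deg z}+C\big((hT)^{-1}+\gamma\bar g(t)\big).
\]
\end{lemma}
\begin{proof}
Write $d=\deg z$. We will show that, for all $t$,
\begin{equation}\label{eqavg}
d^{-1}\sum_{v\sim z}g(y,v;t)\le C/(hT).
\end{equation}
This suffices. Indeed, by \eqref{eqheat} and Lemma~\ref{lemkappa}, the function $\varphi(t)=g(z,y;t)$ then satisfies $\varphi'\le d\big(C/(hT)+C\gamma\bar g-\varphi\big)$, while $\varphi(0+)\le\one_{z=y}+\gamma$.

Fix a height, and call the points of that height over the neighbours of $z$ \emph{targets}. Let $n=T^8$. Run the meander from a target, ignoring pins, until it closes up or has spent time $n/d$ at $z$. Call the target \emph{crowded} if this path meets more than $3n/T$ targets. We claim that a target is crowded with probability at most $1/T$.

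From its first arrival at $z$, compare the path with the following ideal process. It waits at $z$ for an exponential time of rate $d$, makes an excursion through a uniformly chosen neighbour in a fresh bar configuration, and repeats. Except with exponentially small probability, it makes at most $2n$ excursions.

An excursion through $v$ returns by its entry bar with probability $g(v,v;T)$, computed in the branch at $v$ with intensity $\one_v$. This probability is at most $1/2$, by the proposition for smaller trees. On the complementary event the return height has density at most one. The true and ideal processes can be coupled to agree unless a neighbour is used twice or two waiting intervals overlap, which has probability at most $Cn^3/d$.

The ideal heights form a random walk on $\TT$. Its step law has a part of mass at least $1/2$ with density at most one, so its non-trivial Fourier coefficients have modulus at most $1-c/T^2$. After $T^3$ steps the walk is within $T^{-100}$ of uniform in total variation. An excursion from a uniform height meets a target with probability at most $1/T$, because it spends mean time at most one at the chosen neighbour. The number of targets met in $2n$ excursions thus has mean at most $2n/T+2T^3$ and variance at most $CnT^3$. Chebyshev's inequality proves the claim.

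Now stop the meander from a point over $y$ when it closes up or meets a pin. Cut it into pieces that spend time $n/d$ at $z$, the last possibly less. By \eqref{eqkac}, the mean number of pieces is at most $1+d/(hn)$. A piece contains at most $1+3n/T$ uncrowded targets. The mean number of crowded targets is at most $d/T$. Together these give \eqref{eqavg}.
\end{proof}

\subsection{After the exit}
Let $\mu(u)$ be the probability that the unkilled walk from $x$ first leaves $W(x)$ at $u$, and does so by time $T$.

\begin{lemma}\label{lemexit}
Let $x,y$ be anchors. There are $\varepsilon(u)\ge0$ with $\sum_u\mu(u)\varepsilon(u)\le T^{-2}$ such that, for all non-huge $u\in\partial W(x)$ and all $t$,
\[
g(u,y;t)\lesssim(hT)^{-1}+\gamma\bar g(t)+\varepsilon(u).
\]
\end{lemma}
\begin{proof}
Fix $q$ over $y$, and let $f$ be as in Lemma~\ref{lemdet}, so that $g(\cdot,q)=\E f$. Let $N(u)$ be the set of ends of paths from $u$, of length at most $2L$, in which no vertex but the last is huge. Let $\en(u)$ be the part of \eqref{eqenergy} due to edges with a non-huge endpoint in $N(u)$. Set
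\[
\varepsilon(u)=T^{100}\,\E\sqrt{\en(u)}+\one_{y\in N(u)} .
\]
A non-huge $u\in\partial W(x)$ has $\mu(u)\le e\theta$. An edge contributes to $\en(u)$ for at most $T^{100L}$ such $u$. The same number bounds those with $y\in N(u)$, since all geodesics from $\partial W(x)\setminus\{y\}$ to a huge $y$ end with the same edge. By \eqref{eqenergy} and the Cauchy--Schwarz inequality, $\sum\mu(u)\varepsilon(u)\le T^{-2}$. We now fix $u$ with $y\notin N(u)$, and write $\en=\en(u)$.

\smallskip
\noindent\emph{Step 1: reduction to carriers.}
Let $S\subseteq N(u)$ be connected, with $u\in S$ and $|S|\lesssim1$. If there is no defect over $S$ at height $s'$, then $f(u,s')$ exceeds $\min_{v\in S}f(v,s')$ by at most the sum of $|\nabla f|$ over the edges of $S$. If $a\to q$ and $b$ is a defect, then $\{a,b\}\to\{q,b\}$. For $a,b$ over $S$ at height $s'$, this has probability at most $C\gamma\bar g(t')$, where $t'$ is the lag to $q$. Finally, a bar touches $\{u\}\times[s,s+T^{-100}]$ with probability at most $T^{-70}$. Averaging over $s'$ in this interval, we obtain
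\begin{equation}\label{eqmin}
g(u,y;t)\lesssim T^{-70}+\gamma\bar g(t)+\varepsilon(u)+\sup_{s'}\E\min_{v\in S}f(v,s').
\end{equation}
If $N(u)$ contains a huge vertex, take $S$ to be the geodesic to it and apply Lemma~\ref{lemhuge}. We may thus suppose that $N(u)$ is the whole ball of radius $2L$ about $u$ and contains no huge vertex.

We will choose $\lesssim1$ vertices of $N(u)$, called \emph{carriers}, and divide $\TT$ into at most $T^{32}$ equal \emph{windows}, so that the following hold with probability at least $1-T^{-2}$.
\begin{itemize}
\item[(i)] During any two consecutive windows, at least half of the carriers are visited by no defect.
\item[(ii)] Each window contains heights $s_1\le s_2$ such that $f(v,s_1)\le f(v',s_2)+T^{60}\sqrt\en$ for all carriers $v,v'$ that no defect visits in that window.
\end{itemize}
By Lemma~\ref{lemdet}, $f$ decreases by at most $T^{16}\sqrt\en$ as we climb a defect-free stretch of the pole at a carrier; at a pin it can only increase. We alternate this with (ii) for one turn of the circle. By (i), for all $s,s'$, at least half of the carriers $v'$ then satisfy $\min_vf(v,s')\le f(v',s)+T^{95}\sqrt\en$, the minimum being over carriers. Average over $v'$ and $s$, and use $R(v',y)\le1/h$. This gives $\E\min_vf(v,s')\le2/(hT)+\varepsilon(u)+T^{-2}$. The lemma then follows from \eqref{eqmin}, with $S$ the union of the geodesics from $u$ to the carriers.

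It remains to choose the carriers. Let $B$ be the ball of radius $L$ about $u$.

\smallskip
\noindent\emph{Step 2: $B$ has a vertex of degree above $\Delta$, or $|B|>T^{1/10}$.}
We choose $n=\lceil\Lambda^2\rceil$ pairwise non-adjacent carriers, a time $\tau$, and a connected \emph{hub} that contains or adjoins every carrier. Windows have length between $(n+1)\tau$ and $2(n+1)\tau$, and $w$ denotes the length of two windows. We also specify a bound $\eta_1$ on $p_s$ between hub vertices for $s\ge\tau$, and a bound $\eta_2$ on $p_s$ between distinct carriers for $s\le w$.

Suppose first that some degree in $B$ exceeds $\Delta$. From that vertex, keep moving to a neighbour whose degree exceeds the present degree raised to the power $1+10^{-5}$. Within $C\log\Lambda$ moves we reach a vertex $z$, of degree $d\in(\Delta,T^{30})$, that has no such neighbour. The hub is $\{z\}$, the carriers are $n$ of its neighbours, and $\tau=\Lambda/d$. Since $p_s(z,z)\le e^{-ds}+1/d$, we may take $\eta_1=1/T+1/d$. We may take $\eta_2=w$.

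Otherwise all degrees in $B$ are at most $\Delta$, and $|B|>T^{1/10}$. Let $\tau=L^{10}$ and $\eta_2=T^{-1/100}$. For each $v$, the sum $\sum_{v'\in B}\sup_{s\le w}p_s(v,v')$ is at most the mean number of vertices of $B$ visited by time $w$, hence at most $1+\Delta w$. The carriers can therefore be chosen greedily in $B$. The hub is the union of the geodesics from $u$ to them, and has at most $L^2$ vertices. The standard bound $p_s\le C(s^{-1/2}+|V|^{-1})$, valid on any connected graph, allows $\eta_1=CL^{-5}$.

Take $j$ points within two consecutive windows, such that the heat kernel from each to any later one is at most $\eta$. If all of them are defects, their set $A$ satisfies $A\to A$. By Lemma~\ref{lemnc}, \eqref{eqA} and \eqref{eqB}, this has probability at most
\begin{equation}\label{eqmany}
\big(ej(K\eta+T^{-1/100})\big)^j .
\end{equation}

In each window take $n$ heights $\tau$ apart. By \eqref{eqmany} with $\eta=\eta_1$ and a union bound over hub vertices, the hub holds a defect at all of these heights with probability at most $e^{-n}$. Except with probability $T^{-30}$, no bar touches the hub within $T^{-100}$ after any of the chosen heights. Each window then has an interval of length $T^{-100}$ in which the hub is free of defects. At some height in that interval, the sum of $(\nabla f)^2$ over the edges at the hub is at most $T^{100}\en$. This gives (ii), with $s_1=s_2$.

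For (i), let $d'$ be the greatest degree of a carrier. Cut two consecutive windows into $N=\lceil\Lambda(1+wd')^2\rceil$ equal steps. A defect that visits a carrier either is there at an endpoint of a step, or arrives and leaves within one step. The latter requires two bars at that carrier in one step. This has probability at most $C/\Lambda$, independently for distinct carriers. In both cases above, our choices give $(N+1)\,en\,(K\eta_2+T^{-1/100})\le1/\Lambda$. By \eqref{eqmany}, half or more of the carriers are visited with probability at most $2^{n+1}(C/\Lambda)^{n/4}\le e^{-n}$. A union bound over windows completes this step.

\smallskip
\noindent\emph{Step 3: all degrees in $B$ are at most $\Delta$, and $|B|\le T^{1/10}$.}
Here $x\notin B$, since otherwise $H(x,u)\ge(\Delta+1)^{-L}>\theta$. So there is a geodesic of $\lfloor L/2\rfloor$ vertices starting at $u$. Its vertices are the carriers, and windows have length between $\Delta^{42}$ and $2\Delta^{42}$. By a \emph{particle} we mean a trajectory through one window.

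Count walks in $B$ whose edges carry bars in increasing order of height. This shows that, except with probability $T^{-3}$, no particle that visits a carrier makes $\Delta^{44}$ jumps before that visit, or $\Delta^{44}$ jumps after it. Such particles therefore stay in $B$. By Lemma~\ref{lemnc}, some window begins with more than $20$ defects over $B$ with probability at most $T(C|B|\gamma)^{21}\le T^{-3}$. Outside these two events, (i) holds, since $\Delta^{44}=o(L)$.

For (ii), mark at most $20$ particles that start a window in $B$. A \emph{sweep} is the following pattern. An imaginary runner starts at the first unmarked carrier and slides along the geodesic. Whenever the next vertex holds a marked particle, a bar exchanges that particle with the runner. At the far end the runner turns round, and the same edges ring in reverse order. We prescribe that these bars, at most $40$ in number, fall in successive even-numbered parts of an interval of length $1/\Delta$ divided into $81$ equal parts. We also require that no other bar in the interval touches a marked particle located in $B$.

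Given the past, each such interval contains a sweep with probability at least $c\Delta^{-40}$. So a window has no sweep with probability at most $e^{-c\Delta^3}$. By a union bound, except with probability $T^{-3}$, every marked set has a sweep in every window.

Now mark the defects, and follow the value of $f$ at the runner. It is unchanged at each exchange, by Lemma~\ref{lemdet}. Perform each slide in an odd-numbered part, at a height where the sum of $(\nabla f)^2$ along the geodesic is at most $81\Delta\en$. Over any portion of the sweep, the value then decreases by $\lesssim\sqrt\en$. The runner passes every unvisited carrier on its way out and again on its way back. This gives (ii), with $[s_1,s_2]$ the interval of the sweep.
\end{proof}

We can now improve the standing bounds at anchors, and bound $R$ throughout the zone.

\begin{lemma}\label{lemanchor}
If $x,y$ are anchors, then $t\,g(x,y;t)\lesssim1/h$ for all $t$, and $g(x,y;t)\le2p_t(x,y)+T^{-1/80}$ for $t\le T^{1/10}$. Moreover, $R(u,v)\le2/h$ for all $u,v\in Z$.
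\end{lemma}
\begin{proof}
For huge $x$, the bounds on $g$ follow from Lemma~\ref{lemhuge}. Otherwise apply \eqref{eqduh} with $W=W(x)$ and $\Phi=g(\cdot,(y,t))$.

For the first bound, average over $s_1\in[t/4,t/2]$. By Lemma~\ref{lemgeom}(2) and \eqref{eqkac}, the interior term becomes at most
\[
\frac4t\sum_vR(v,y)\sup_s\hat p_s(v)\lesssim\frac1{ht}.
\]
The exit term is $\lesssim1/(ht)$ by Lemmas~\ref{lemhuge} and~\ref{lemexit}. By Lemmas~\ref{lemkappa} and~\ref{lemgeom}(2), the error term is
\[
\lesssim\gamma\,\bar g(t/2)\big(T^{1/2-1/40}+\ell^{7/2}\big)\lesssim T^{1/2+4\alpha-1/40}/t\le1/(ht).
\]
Here $\ell^{7/2}$ accounts for thin edges at times $s\le\ell^2$, where we use only the first bound of Lemma~\ref{lemkappa}.

For the second bound, take $s_1=t$. Since $\Phi(v,t-)\le\one_{v=y}+\gamma$, the interior term is at most $p_t(x,y)+\gamma$. In the exit term, the exponential in Lemma~\ref{lemhuge} contributes at most $p_t(x,y)$, and the rest is $\lesssim\gamma$. The error term is $\lesssim\gamma T^{1/2-1/40}\le T^{-3/200}$.

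Finally, let $u,v\in Z$, and choose an anchor $x$ with $v$ within distance $D$ of $W(x)\cup\partial W(x)$. We have $R(x,u)\le1/h$. Sum \eqref{eqflux}, with $y=u$, along the geodesic from $x$ to $v$. Use the first bound of Lemma~\ref{lemkappa} on the last $D$ edges and at lags above $T-\ell^2$, and the second bound elsewhere. Since $\gamma\int_0^T\bar g\lesssim T^{4\alpha}$, Lemma~\ref{lemgeom}(1) gives
\[
|R(v,u)-R(x,u)|\lesssim T^{1/2}(1+\gamma^2\ell^2)+T^{4\alpha}\big(T^{1/2-1/40}+D\big)\lesssim T^{1/2}.
\]
For high $T$, this difference is at most $1/h$.
\end{proof}

\subsection{Removing pins}\label{secremove}
\begin{lemma}\label{lemremove}
Let $U$ be a set of at most two vertices, and let $\nu\in[1/T,1]$. Let $g^-$ be the kernel for any intensity of pins, and let $g^+,R^+$ refer to that intensity plus $\nu\one_U$. Suppose that $\nu R^+\le1/100$ and $t\,g^+(\cdot,\cdot\,;t)\le M$ on $U\times U$, for all $t$. Then, for $x,y\in U$ and all $t$,
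\[
t\,g^-(x,y;t)\le C\Lambda M,\qquad g^-(x,y;t)\le C\Lambda\big(g^+(x,y;t)+\nu t+M/T\big).
\]
\end{lemma}
\begin{proof}
Let $\Pi$ be the set of extra pins. Fix $\beta\in(0,\nu]$ and an arc $J\subseteq\TT$, and let $I$ be a Poisson process of intensity $\beta$ on $\{x\}\times J$. Put $a^*=a$ for $a\in\Pi$, and $a^*=(y,s+t)$ for $a=(x,s)\in I$. Let $\lambda$ be the intensity measure of the disjoint union of $\Pi$ and $I$.

Call $a\in I$ \emph{good} if $a\to a^*$ when $\Pi$ is ignored, by a path that contains neither $b$ nor $b^*$ for any other $b\in I$. These paths are disjoint. Let $A_0$ consist of the good points and the points of $\Pi$ on their paths. Then $A_0\to A_0^*$ when the remaining points of $\Pi$ act as pins. Bound $2^{|A_0|}$ by the sum of $2^{|A|}$ over all $A\subseteq\Pi\cup I$ with this property. The Mecke formula, Lemma~\ref{lemnc} and the expansion of the permanent into cycles give
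\[
\E\,2^{|A_0|}\le\exp\sum_{n\ge1}\frac{(2e)^n}{n}\,\omega_n,\qquad \omega_n=\int\prod_{i\in\mathbb Z/n\mathbb Z}g^+(a_i,a_{i+1}^*)\,\lambda(\mathrm da_1)\cdots\lambda(\mathrm da_n).
\]
Let $\vartheta\le2T$ be the time that the path from $a$ to $a^*$ spends over $U$. By Jensen's inequality,
\begin{equation}\label{eqjensen}
\beta|J|\;\E^-\big[(1+\nu\vartheta)e^{-2\beta\vartheta};\,a\to a^*\big]\le\E|A_0|\le C\sum_n(2e)^n\omega_n .
\end{equation}

The $\lambda$-integral of a factor of $\omega_n$ in either of its variables is at most $0.03$, and $2e\cdot0.03<1$. We will single out one factor, bound it pointwise, and integrate the others. If no $a_i$ is of type $I$, the lags sum to at least $T$, so some factor is at most $nM/T$. Such terms contribute at most $C\nu M$ to \eqref{eqjensen}.

First take $J=[0,t/10]$. A cycle with points of type $I$ has two successive ones, possibly equal, of which the second is no higher than the first. The lags between them sum to at least $9t/10$, so some factor is at most $2nM/t$. These terms contribute at most $C\beta M$. Hence
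\begin{equation}\label{eqclass}
\E^-\big[(\beta/\nu+\beta\vartheta)e^{-2\beta\vartheta};\,a\to a^*\big]\le CM/t .
\end{equation}

Next take $J=\TT$, and again consider cycles with a point of type $I$. Those with $n=1$ contribute $C\beta Tg^+(x,y;t)$. Those whose lags sum to at least $T/2$ contribute at most $C\beta M$. In the remaining ones, $n\ge2$ and every lag is at most $nt$. Bounding one factor by $1$ and the integral of another by $3\nu nt$, we see that they contribute at most $C\beta T\nu t$. So the left-hand side of \eqref{eqclass} is also at most $C(g^+(x,y;t)+\nu t+M/T)$.

Now sum over the $O(\Lambda)$ values $\beta=2^{-i}\nu\ge1/(4T)$. The sum of $(\beta/\nu+\beta\vartheta)e^{-2\beta\vartheta}$ is at least $c$ for every $\vartheta\in[0,2T]$, and both bounds follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propreturn}]
Assume $\mathcal H(m)$, let $u,v\in Z$, and put $U=\{u,v\}$. Consider the intensities $k+m+j\one_U$ for $j\in[0,h]$. At $j=h$ both vertices are anchors of $k+h\one_U$, so Lemma~\ref{lemanchor} applies to every pair in $U\times U$.

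By \eqref{eqkac}, $R\le1/j$ on $U\times U$, so Lemma~\ref{lemremove} lets us pass from $j$ to $0.99j$. After $528$ such steps, $j\le h/200$. Since $R\le2/h$ by Lemma~\ref{lemanchor} and monotonicity, one more step takes us to $j=0$. We conclude that $t\,g(u,v;t)\lesssim1/h=T^{-\alpha}\gamma T$ and, for $t\le T^{1/10}$,
\[
g(u,v;t)\le(C\Lambda)^{529}\big(p_t(u,v)+T^{-1/80}\big).
\]
Thus \eqref{eqA} and \eqref{eqB} hold with their right-hand sides halved.

An orbit has duration at most $T|V|$. Lowering $m$ by at most $(\log2)/(T|V|)$ therefore multiplies $g$ by at most two, and preserves $\mathcal H(m)$. Finally, $\mathcal H(1)$ holds, because then $g(u,v;t)\le\min\{e^{-t},\,p_t(u,v)+e^{-T}\}$. After finitely many steps we obtain $\mathcal H(0)$.
\end{proof}

\subsection{Establishing the main results}\label{secend}
Now let $G$ be infinite and locally finite.

\begin{proof}[Proof of Proposition~\ref{propone}]
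Fix a large integer $n$. Truncate $G$ at a depth $N$ that is a multiple of $n$. Let $G_v$ be the truncated descendent tree of $v$, and let $\partial_v$ be its set of vertices of depth $N$. Let $P_v$ be the probability that the orbit of $(v,0)$ in $G_v$ visits $\partial_v$.

Let $w$ be a descendent of $v$ at distance $n$, and let $F_w$ be the event that the orbit of $(v,0)$ in $G_v$ visits $\partial_w$. We claim that
\begin{equation}\label{eqtransport}
\PR(F_w)\ge\rho P_w,\qquad\text{where }\rho=e^{-2T-C(1+n/D)} .
\end{equation}
Let $v=x_0,\dots,x_n=w$ be the geodesic. In $G_v$, place pins with intensity $h$ at $x_0,x_D,x_{2D},\dots$, and further \emph{terminal} pins with intensity $M$ on $\partial_w$. The whole geodesic lies in the zone. Let $U_j=M\sum_{y\in\partial_w}R(x_j,y)$ be the probability that the meander from $(x_j,0)$ is stopped by a terminal pin.

Let $a,a'$ be points of equal height over $x_j,x_{j+1}$, and let $q$ lie over $\partial_w$. Lemmas~\ref{lemnc} and~\ref{lemheat}, together with \eqref{eqA} at lag $T$, give $|\kappa|\le C\gamma\big(g(a,q)+g(a',q)\big)$. By \eqref{eqflux}, therefore,
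\[
U_{j+1}\le(1+C\gamma)(U_j+S_j),\qquad S_j=\sum_{i\le j}k(x_i)U_i .
\]
Since $\gamma D\le1$ and $hD\le1$, the quantity $U_j+DS_j$ grows by at most a constant factor in $D$ steps. Hence $U_n\le e^{C(1+n/D)}U_0$. Clearly $U_0\le\PR(F_w)$. With probability at least $e^{-2T}$, there is no bar on $x_{n-1}x_n$ and no non-terminal pin at $w$. So $\liminf_{M\to\infty}U_n\ge e^{-2T}P_w$, and \eqref{eqtransport} follows.

If $F_w$ occurs, then some bar on the parent edge of $w$ meets an orbit of $G_w$ that visits $\partial_w$. These latter events are independent as $w$ varies, and have probability at most $TP_w$. Put $\Sigma=\sum_wP_w$, and retain each $w$ independently with probability $\pi=\min\{1,\rho/(T^2\Sigma)\}$. Bonferroni's inequality for the retained events $F_w$ gives
\[
P_v\ge\pi\rho\Sigma-\tfrac12(\pi T\Sigma)^2\ge\min\Big\{\frac\rho2\sum_wP_w,\ \frac{\rho^2}{2T^2}\Big\}.
\]
Since $P_w=1$ at depth $N$, induction towards the root yields
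\[
P_\phi\ge\frac{\rho^2}{2T^2}\,\inf_\Pi\sum_{w\in\Pi}(\rho/2)^{|w|/n},
\]
where $\Pi$ ranges over the sets that separate $\phi$ from infinity.

As $n\to\infty$, $(\rho/2)^{1/n}\to e^{-C/D}$. If $D>C/\log\br(G)$, we can therefore fix $n$ so that the infimum is positive. The bound does not depend on $N$, so the orbit of $(\phi,0)$ in $G$ is infinite with positive probability. Finally, $D=\lfloor T^{1/2-4\alpha}\rfloor$, and we may choose $\alpha$ with $(1/2-4\alpha)^{-1}\le2+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmone} and~\ref{thmtwo}]
Changing finitely many bars cuts and rejoins orbits in finitely many places, so it does not affect whether an infinite orbit exists. By Kolmogorov's zero-one law and Proposition~\ref{propone}, one exists almost surely when $\br(G)>1$ and $T\ge T_0$.

If $\br(G)=1$, the edges that carry a bar form a percolation of parameter $1-e^{-T}<1$, all of whose clusters are finite almost surely \cite{lyons}. Every orbit lies over a single cluster.
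\end{proof}

\end{document}
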